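\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\GlueEF}{\texttt{GlueEF}}
\DeclareMathOperator{\poly}{poly}

\title{A Faster Algorithm and Tight Lower Bounds for High Multiplicity\\ Envy-Free Division via Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider envy-free (EF) allocation of $m$ indivisible items of few types to $n$ agents with additive valuations of arbitrary signs. For three types, Dementiev, Pribytkov and Sagunov gave an $(nm)^{\Oh(\sqrt n)}$-time algorithm. They asked whether this exponent is optimal, and conjectured a subexponential bound for every fixed number of types. We improve their running time to $\poly(n)\cdot m^{\Oh(\min\{\sqrt{\tau},\,m^{3/10}\})}$, where $\tau\le n$ is the number of distinct valuations. We then settle both questions under the Exponential Time Hypothesis. Three types admit no $(nm)^{o(\sqrt n)}$-time algorithm. Four types admit no $2^{o(n)}\poly(m)$-time algorithm, so the conjecture fails for every number of types above three.
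\end{abstract}

\section{Introduction}

An allocation of indivisible items is \emph{envy-free} (EF) when no agent would rather have the bundle of another. Such an allocation need not exist, and deciding whether it does is NP-hard~\cite{BL}. In many applications, however, the items are copies of a small number $t$ of \emph{types}. A bundle is then a point of $\Z^t$, and low-dimensional geometry becomes available.

For two types of chores, an EF allocation can be found in time polynomial in the number $n$ of agents and the number $m$ of items~\cite{ALRS}. For three types, Dementiev, Pribytkov and Sagunov~\cite{DPS} obtained the running time $(nm)^{\Oh(\sqrt n)}$. Their algorithm accepts nonzero valuations of any signs, as well as agents whose bundles are fixed in advance. To our knowledge, it is the best one known. They asked whether the exponent $\sqrt n$ is optimal, and they conjectured that every fixed $t$ admits the running time
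\begin{equation}\label{eq:conj}
(nm)^{\Oh\left(n^{1-1/(t-1)}\right)}.
\end{equation}

\paragraph{Our contribution.}
We strengthen the theorem of~\cite{DPS} and answer both questions.
\begin{itemize}
\item \emph{A faster algorithm} (Theorem~\ref{thm:alg}). We solve the three-type problem, with fixed agents and arbitrary valuations, in time
\[
\poly(n)\cdot m^{\Oh(\min\{\sqrt\tau,\;m^{3/10}\})},
\]
where $\tau\le n$ counts the distinct valuations of the agents that are not fixed. The order of the exponent is never larger than in~\cite{DPS}, and it is smaller whenever $\tau=o(n)$ or $m=o(n^{5/3})$. For $m=\Oh(n)$, the time drops from $2^{\Oh(n^{1/2}\log n)}$ to $2^{\Oh(n^{3/10}\log n)}$.
\item \emph{Tightness for three types} (Theorem~\ref{thm:three}). Under the Exponential Time Hypothesis (ETH), there is no $(nm)^{o(\sqrt n)}$-time algorithm. So the worst-case exponent is optimal up to a constant factor. The same reduction excludes time $\poly(n,m)$ unless $\mathrm{P}=\mathrm{NP}$.
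\item \emph{No subexponential algorithm for four types} (Theorem~\ref{thm:four}). Under ETH, there is no $2^{o(n)}\poly(m)$-time algorithm for any $t\ge4$. In particular, \eqref{eq:conj} is not achievable for any $t\ge 4$.
\end{itemize}
Both lower bounds hold for goods, without fixed agents, and with all numbers polynomial in $n$.

\paragraph{Related work.}
The use of polyhedra and planar separators for three types is due to~\cite{DPS}. Guessing separators of an unknown planar structure also underlies the algorithms in~\cite{MP,MM}. We separate a polytope of bundles instead of the set of agents, and we bound its size with tools of Eisenbrand and Shmonin~\cite{ES} and of Andrews~\cite{And}.

The existence of EF allocations with many copies of each type is studied in~\cite{GMV,GMP}. From that work we take the observation that agents with the same generic valuation must receive the same bundle. Hardness with few types is known for welfare maximization with multiplicities in binary~\cite{NE}. It is also known for removing envy by adding goods, where the initial bundles use arbitrarily many types~\cite{Lin}. Neither result covers our problem.

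Our reductions use the hives of Knutson and Tao~\cite{KT} and the familiar packing of logarithmically many bits into one variable (see~\cite{LMS}). They sum no-envy inequalities along paths, as in Rochet's cyclic monotonicity~\cite{Roc}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} derives the algorithm from a structural theorem, which is proved in Section~\ref{sec:glue}. Sections~\ref{sec:hive} and~\ref{sec:three} give the lower bound for three types, and Section~\ref{sec:four} the one for four types.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Agents and items.}
There are $n$ agents and $m_j$ items of type $j$, for $j\in[t]$. We write $\mathbf m=(m_1,\dots,m_t)$ and $m=\sum_j m_j$, and assume $m\ge2$. A \emph{bundle} is a vector $x\in\Z^t$ with $0\le x\le\mathbf m$. Agent $i$ has a valuation $v_i\in\mathbb Q^t$ and values $x$ at $\langle v_i,x\rangle$. Running times omit factors polynomial in the bit length of the valuations.

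\paragraph{Solutions.}
Some agents may be \emph{fixed}, meaning that their bundles are given in the input. The others are \emph{free}. A \emph{solution} assigns bundles to the free agents so that the $n$ bundles $x^1,\dots,x^n$ sum to $\mathbf m$ and $\langle v_i,x^i\rangle\ge\langle v_i,x^j\rangle$ for all agents $i,j$.

\paragraph{Classes.}
A \emph{class} is a maximal set $C$ of free agents whose valuations are positive multiples of one vector $v_C$. We let $\tau$ be the number of classes and put $s=\min\{\tau,m^{3/5}\}$.

\paragraph{Complexity assumption.}
We use two standard consequences of ETH. First, there is no $2^{o(N)}$-time algorithm for satisfiability of CNF formulas with $N$ clauses of size at most three in which every variable occurs at most three times~\cite{IPZ,Tov}. This problem is NP-hard, and \emph{formula} will always mean one of its instances. Second, there is no $2^{o(\nu)}$-time algorithm for \textsc{Vertex Cover} on $\nu$-vertex graphs of maximum degree three~\cite{IPZ,JS}.

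\section{Algorithm}\label{sec:alg}

In this section and the next, $t=3$. A \emph{share} of a class $C$ is a multiset of $|C|$ bundles that has at most eight distinct members and sum at most $\mathbf m$. A nonzero bundle occurs at most $m$ times in a share, so each class has $m^{\Oh(1)}$ shares. The following is the parity argument of~\cite{ES}.

\begin{lemma}\label{lem:share}
If a solution exists, then there is one in which every class receives a share.
\end{lemma}
\begin{proof}
Take a solution minimizing $\sum_i\|x^i\|_2^2$. If a class has nine distinct bundles, two of them are congruent modulo $2$. Give their midpoint to both owners. The owners were indifferent between the two bundles, so their utilities do not change. By linearity, nobody envies the midpoint. The sum of squares decreases, a contradiction.
\end{proof}

If there is a class with $v_C=0$, we try all its shares and declare its agents fixed. We then check that the fixed agents do not envy each other, and let $\mathbf m'$ be the vector of remaining items. We may thus assume that free agents exist and that every $v_C$ is nonzero. A share of $C$ is \emph{admissible} if it creates no envy, in either direction, between $C$ and the fixed agents.

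A \emph{ray} is a primitive vector of $\Z^3$ whose entries have absolute value at most $2(m+1)^2$. Let $\omega=(1,\lambda,\lambda^2)$ with $\lambda=8(m+1)^4+2$. The cross product of two rays has entries of absolute value at most $\lambda-2$. Hence $\omega$ lies on no plane spanned by two rays.

\begin{definition}
A \emph{tile} consists of the following data.
\begin{itemize}
\item A cone spanned by three linearly independent rays, and a \emph{main bundle} $g$.
\item For each \emph{side} (two-dimensional face) of the cone, a \emph{side bundle} $g'$. We require $\langle\cdot,g'\rangle\le\langle\cdot,g\rangle$ on the cone, with equality on that side.
\item For each of the three rays $r$ that is a positive multiple of some $v_C$, a share of $C$ \emph{recorded} at $r$. For each of its bundles $x$, we require $\langle\cdot,x\rangle\le\langle\cdot,g\rangle$ on the cone, with equality at $r$.
\end{itemize}
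Sides of two tiles \emph{match} if they have the same two rays with the same recorded shares, the cones lie on opposite sides of their plane, and the side bundle of each is the main bundle of the other tile.
\end{definition}

A tile \emph{owns} a class $C$ if its cone contains $v_C+\varepsilon\omega$ for all sufficiently small $\varepsilon>0$. A \emph{filling} of the tile chooses an admissible share for every class $C$ that it owns, as follows. If $v_C$ is interior to the cone, all bundles of the share equal $g$. If $v_C$ is in the relative interior of a side, they lie on the segment $[g,g']$. If $v_C$ is on a ray, the share is the recorded one.

\begin{definition}
A \emph{certificate} is a sequence of filled tiles together with a partition of all their sides into matching pairs, such that exactly one of the cones contains $\omega$ and the fillings sum to $\mathbf m'$. Its \emph{width} is the maximum, over all prefixes of the sequence, of the number of pairs with exactly one side in the prefix.
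\end{definition}

\begin{theorem}\label{thm:struct}
There is a universal constant $c$ such that the following holds.
\begin{enumerate}
\item In any certificate, every class is owned by exactly one tile, and the fillings form a solution.
\item If a solution exists, then there is a certificate of width at most $c\sqrt s$.
\end{enumerate}
\end{theorem}

The proof is postponed to Section~\ref{sec:glue}. We first turn the theorem into an algorithm.

\subsection{Description of \GlueEF}

\paragraph{High-level idea.}
The algorithm builds a certificate one tile at a time. Of the tiles already placed, it remembers only the sides still waiting for a partner, the items used, and whether $\omega$ has been covered.

\paragraph{Detailed description.}
The \emph{label} of a side lists its rays, their recorded shares, its side bundle, the main bundle of its tile, and the half-space containing the cone. Matching depends only on labels. A \emph{state} is a triple $(O,\mathbf z,j)$, where $O$ is a multiset of at most $c\sqrt s$ labels, $\mathbf z\le\mathbf m'$ is a bundle, and $j\in\{0,1\}$. A \emph{move} chooses a filled tile and does the following.
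\begin{enumerate}
\item For each of the three sides, it either removes a matching label from $O$ or inserts the label of the side.
\item It adds the sum of the filling to $\mathbf z$.
\item It increases $j$ by one if the cone contains $\omega$.
\end{enumerate}
The move is allowed if the result is a state. \GlueEF{} uses breadth-first search to look for a path from $(\emptyset,0,0)$ to $(\emptyset,\mathbf m',1)$. It returns the fillings along this path, or reports that no solution exists.

\subsection{Correctness and running time analysis}

The paths in question correspond to the certificates of width at most $c\sqrt s$. So \GlueEF{} is correct by Theorem~\ref{thm:struct}.

There are $m^{\Oh(1)}$ tiles and labels, and hence $m^{\Oh(\sqrt s)}$ states. A move depends on the filling only through its sum. For a given tile, we find all attainable sums, with one filling for each, by going through the owned classes and maintaining the set of attainable partial sums. This takes time $\poly(n,m)$.

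\paragraph{Summing up.}
We have obtained our main algorithmic result.

\begin{theorem}\label{thm:alg}
Consider $n$ agents with arbitrary additive valuations over $m$ items of three types. Suppose that some agents have fixed bundles and the others form $\tau$ classes. In time $\poly(n)\cdot m^{\Oh(\min\{\sqrt\tau,\,m^{3/10}\})}$ one can find an EF allocation that respects the fixed bundles, or decide that none exists.
\end{theorem}

\section{Gluing the Tiles}\label{sec:glue}

The proof of Theorem~\ref{thm:struct} relies on two classical results.

\begin{theorem}[Andrews~\cite{And}]\label{thm:andrews}
A three-dimensional convex polytope of volume $V$ with vertices in $\Z^3$ has $\Oh(\sqrt V)$ vertices.
\end{theorem}

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:lt}
The vertices of a $p$-vertex planar graph can be partitioned into sets $A,S,B$ such that $|A|,|B|\le 2p/3$, $|S|\le\sqrt{8p}$, and no edge joins $A$ to $B$.
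\end{theorem}

\paragraph{From a certificate to a solution.}
Call a vector \emph{generic} if it lies in the plane of no side. Any two generic vectors are joined by a path that avoids the lines spanned by the rays and crosses these planes one at a time. At each crossing, the matching pairs the cones that are left with the cones that are entered. So every generic vector lies in as many cones as $\omega$ does, namely one. Therefore the cones cover $\R^3$ and have disjoint interiors. Since $v_C+\varepsilon\omega$ is generic for small $\varepsilon>0$, every class has exactly one owner.

Two matched cones cover a neighborhood of each point in the relative interior of their common side, so no other cone contains such a point. Next, let $r$ be a ray of some tile. Passing repeatedly through matched sides that contain $r$, we turn around $r$ in one direction until we return to the first tile. The visited cones cover a neighborhood of $r$, so they are all the cones that contain $r$. They agree on $\langle r,g\rangle$ and on the share recorded at $r$.

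Consequently, putting $h=\langle\cdot,g\rangle$ on each cone defines a continuous function $h$ on $\R^3$. Near the relative interior of a side, $h$ is the maximum of two linear functions. So $h$ is convex along every line that avoids the lines spanned by the rays. By continuity, $h$ is convex.

Let $x$ be a bundle given to a class $C$. In each of the three cases in the definition of a filling, we have $\langle v_C,x\rangle=h(v_C)$, and $\langle\cdot,x\rangle\le h$ in a neighborhood of $v_C$. By convexity, this inequality holds everywhere. Thus any two free agents $i,j$ satisfy $\langle v_i,x^j\rangle\le h(v_i)=\langle v_i,x^i\rangle$. The shares are admissible and sum to $\mathbf m'$, which proves point~1.

\paragraph{From a solution to a certificate.}
Take a solution as in Lemma~\ref{lem:share}, and let $P$ be the convex hull of the bundles of the free agents.

\begin{lemma}
The polytope $P$ has $\Oh(s)$ vertices.
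\end{lemma}
\begin{proof}
Let $p$ be the number of vertices. Clearly $p\le8\tau$. The vertices are bundles of distinct agents, so at least $p/2$ of them contain at most $L=2m/p$ items. These are lattice points in convex position in $[0,L]^3$. If they are not coplanar, Theorem~\ref{thm:andrews} bounds their number by $\Oh(L^{3/2})$. Otherwise, their plane projects injectively onto a coordinate plane, where each of $\lfloor L\rfloor+1$ parallel lattice lines contains at most two of them. In both cases $p=\Oh((1+m/p)^{3/2})$, so $p=\Oh(m^{3/5})$.
\end{proof}

The Minkowski sum $P+[0,1]^3$ is a three-dimensional lattice polytope in $[0,m+1]^3$ with $\Oh(s)$ vertices. Its primitive facet normals are rays, as they are parallel to cross products of edge vectors. Triangulate each cone of its normal fan by diagonals. By Euler's formula, this gives $\Oh(s)$ cones.

The resulting fan refines the normal fan of $P$. So on each cone, the function $h(v)=\max_{x\in P}\langle v,x\rangle$ equals $\langle v,g\rangle$ for a vertex $g$ of $P$. Take $g$ as the main bundle, take the main bundles of the adjacent cones as side bundles, and record the shares of the solution. This gives tiles whose sides match in pairs.

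The bundles of a class $C$ lie on the face of $P$ that maximizes $v_C$. This face is $\{g\}$ if $v_C$ is interior to a cone, and it is $[g,g']$ if $v_C$ is in the relative interior of a side. Hence the solution fills the tiles, and we have a certificate.

It remains to order the tiles. Their adjacency graph is planar and cubic. Apply Theorem~\ref{thm:lt} and list $A$, then $S$, then $B$, ordering $A$ and $B$ recursively. The width $W(p)$ obtained for $p$ tiles satisfies $W(p)\le W(2p/3)+3\sqrt{8p}$. So it is $\Oh(\sqrt p)=\Oh(\sqrt s)$. This proves point~2 and completes the proof of Theorem~\ref{thm:struct}.

\section{Encoding Formulas in Hives}\label{sec:hive}

We now turn to the lower bound for three types. In this section, we encode a formula with $N$ clauses as a question about convex functions on a triangle of side $\Oh(N/\log N)$. The next section turns this question into EF instances with $\Oh(N^2/\log^2N)$ agents.

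\paragraph{Counter programs.}
A \emph{program} of size $\kappa$ has counters numbered $1,\dots,\kappa$, with given initial values in $\{0,1\}$, and consists of $\kappa$ rounds. There are two kinds of instructions. An \emph{update} names three distinct counters and a sign for each. It chooses an integer \emph{amount} $d\ge0$ and adds $\pm d$ to the three counters according to the signs. A \emph{test} requires one counter to be zero. The \emph{span} of an instruction is the smallest interval of indices containing its counters. A round is a set of instructions with disjoint spans. A \emph{run} is a choice of amounts for which all tests succeed and no counter becomes negative.

\begin{lemma}\label{lem:program}
Given a formula with $N$ clauses, one can compute in polynomial time a program of size $\Theta(N/\log N)$ and an integer $A=N^{\Oh(1)}$ with the following properties. The program has a run if and only if the formula is satisfiable, and the amounts in any run sum to at most $A$.
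\end{lemma}
\begin{proof}
Split the variables into $\lceil N^{1/3}\rceil$ blocks of size $\Oh(N^{2/3})$, and do the same with the clauses. For each variable block and each clause block, take the occurrences of variables of the first in clauses of the second. Pack them into as few \emph{words} as possible, with at most $\lceil\log_2N\rceil$ occurrences per word. There are $\Oh(N/\log N+N^{2/3})$ words. Every block gets its own interval of counters: one for each word involving the block, one holding the constant $1$, and $\Oh(1)$ auxiliary ones. All counters except the constants start at zero.

Write $[X^-,Y^+,Z^+]$ for an update and $X?$ for a test. An update on fewer than three counters is padded with dummy counters of the block that only grow. If $Z=0$, the sequence
\[
[X^-,Y^\pm,Z^+],\quad X?,\quad [Z^-,X^+],\quad Z?
\]
replaces $Y$ by $Y\pm X$ and restores $X$ and $Z$. It fails exactly when $Y\pm X<0$. The sequence $[X^-],X?$ clears $X$. So a block can copy, add, subtract, double and clear with $\Oh(1)$ instructions.

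In the first phase, the blocks work in parallel. A variable block handles its variables one by one. It sets $(X,\bar X)=(1,0)$ and performs $[X^-,\bar X^+]$, which chooses a truth value. For an occurrence at position $j\ge0$ of a word, it then adds $2^j$ times the value of the literal to its counter for that word. A clause block handles its clauses one by one. It chooses a bit for each occurrence and adds these bits to its word counters in the same way. It then subtracts $1$ from the sum of the bits, which fails if all of them are zero. This phase takes $\Oh(N^{2/3}\log N)$ rounds.

In the second phase, we go through the words one by one. For the two counters $X,Y$ of a word, we check equality by $[X^-,Y^-],X?,Y?$. A run exists exactly when some truth assignment gives every clause a true literal. Every update decreases a counter of value $\Oh(N)$, which yields $A$. Finally, we pad the program so that the numbers of counters and rounds are equal.
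\end{proof}

\paragraph{Hives.}
Let $\Delta=\{(a,b)\in\R_{\ge0}^2:a+b\le k\}$. Its \emph{left side} is $a=0$ and its \emph{hypotenuse} is $a+b=k$. Triangulate $\Delta$ by the lines on which $a$, $b$ or $a+b$ is an integer. A \emph{hive} is a convex function $y$ on $\Delta$ that is affine on each triangle and integral at lattice points. Up to sign, this is the notion of~\cite{KT}. At lattice points, put
\begin{gather*}
p(a,b)=y(a,b)-y(a-1,b),\qquad q(a,b)=y(a,b)-y(a,b-1),\\
d(a,b)=p(a,b)-p(a,b-1)=q(a,b)-q(a-1,b).
\end{gather*}
The \emph{square} $(a,b)$ is $[a-1,a]\times[b-1,b]$. It lies in column $a$ and row $b$. Every interior edge is the diagonal, the top edge or the right edge of a square $(a,b)$ contained in $\Delta$. The \emph{creases} of these three edges are, respectively,
\[
d(a,b),\qquad q(a-1,b+1)-q(a,b),\qquad p(a+1,b-1)-p(a,b).
\]
A crease is the jump in slope across its edge. So $y$ is convex if and only if all creases are nonnegative. An edge is \emph{flat} if its crease is zero.

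\begin{definition}\label{def:hive}
A \emph{hive instance} consists of positive integers $k\le H$ and the following data.
\begin{itemize}
\item A function $Y$ from the left side and the hypotenuse to $[0,H]$ that is integral at lattice points and linear between them.
\item A set $E$ of interior edges disjoint from the hypotenuse. With a horizontal edge, $E$ must contain the diagonal of the square above it. With a vertical edge, $E$ must contain the diagonal of the square to its right.
\end{itemize}
A hive \emph{solves} the instance if it extends $Y$ and all edges of $E$ are flat. It is \emph{monotone} if it is nondecreasing in both coordinates.
\end{definition}

\begin{lemma}\label{lem:hive}
Given a formula with $N$ clauses, one can compute in polynomial time a hive instance with $k=\Theta(N/\log N)$ and $H=N^{\Oh(1)}$ such that the following holds. If some hive solves the instance, then the formula is satisfiable. If the formula is satisfiable, then a monotone hive solves the instance.
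\end{lemma}
\begin{proof}
Take the program and the number $A$ from Lemma~\ref{lem:program}. Let $\kappa$ be the size of the program, and put $k=6\kappa+4$. The squares $(a,b)$ with $a\le3\kappa$ and $b\le3\kappa+1$ are \emph{active}. Round $j$ gets the columns $3j-2,3j-1,3j$. Counter $i$ gets the \emph{minus row} $3i-1$ and the \emph{plus row} $3i$. The rows $1,4,\dots,3\kappa+1$ are \emph{blank}.

Consider an update in round $j$ on counters $i_1>i_2>i_3$. For $l=1,2,3$, we declare one square of column $3j-3+l$ \emph{open}. It lies in the plus or the minus row of $i_l$, according to the sign. The set $E$ consists of
\begin{itemize}
\item the diagonals of all active squares that are not open;
\item for each update as above, the right edges of the four squares in columns $3j-2,3j-1$ and rows $3i_3-2,3i_1+1$;
\item for each test of a counter $i$ in a round $j$, the top edge of the square $(3j-2,3i-1)$.
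\end{itemize}
This set satisfies Definition~\ref{def:hive}, since blank rows have no open squares and the spans in a round are disjoint.

Let $y_0$ be the function with $y_0(0,0)=0$ whose slopes $p(a,b)=p_0(a)$ and $q(a,b)=q_0(b)$ are as follows. We start with $p_0(1)=q_0(1)=0$. The slope $p_0$ is constant on the three columns of each round, and $q_0(3i)-q_0(3i-1)$ is the initial value of counter $i$. All other increments of $p_0$ and $q_0$ equal $3A$. Put $Y=y_0+A\min\{a,b\}$ and $H=\max\{k,\max Y\}$.

\textbf{From a hive to a run.}
Let $y$ solve the instance. Define the value of counter $i$ after round $j$ as $q(3j,3i)-q(3j,3i-1)$. It is nonnegative by convexity, and for $j=0$ it is the initial value. In round $j$, it changes only if one of the rows of $i$ has an open square in that round. It then changes by the value of $d$ on this square, with the prescribed sign.

In a blank row $b$, a flat right edge in $E$ gives $p(a,b)=p(a+1,b-1)=p(a+1,b)$. So for each update, $p$ grows by the same number in all three columns between rows $3i_3-2$ and $3i_1+1$. In each column, this number is the value of $d$ on the open square of the update. We take it as the amount. For a test, flatness gives $q(3j-3,3i)=q(3j-2,3i-1)=q(3j-3,3i-1)$, so the test succeeds. We have found a run.

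\textbf{From a run to a hive.}
Write the amount of each update on its three open squares, and zero on all other squares. Let $D(a,b)$ be the sum of the numbers on the squares $(a',b')$ with $a'\le a$ and $b'\le b$. We may assume $0\le D\le A$, by tripling $A$ before the construction. We first check the creases of $y_0+D$.
\begin{itemize}
\item A diagonal has as its crease the number written on its square.
\item A top edge in the minus row of counter $i$ has as its crease a value that this counter takes during the run.
\item Consider a right edge in row $b$ between two columns of the same round. An update of this round with amount $d$ has open squares in rows $b_1>b_2$ of the left and the right column, respectively. It contributes $d$ to the crease if $b_2<b<b_1$, and nothing otherwise.
\item Every other edge has crease at least $3A-A=2A$.
\end{itemize}
So $y_0+D$ is a monotone hive in which the edges of $E$ are flat. It agrees with $Y$ on the left side.

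Now raise its value at each lattice point of the hypotenuse by $\delta=A\min\{a,b\}-D$. This number is nonnegative, and it vanishes at both ends. The new function is monotone and extends $Y$. The diagonal creases do not decrease, and the creases of $E$ are unaffected.

The only other creases that change belong to edges going right or up from a point $(a,b)$ with $a+b=k-1$. The horizontal one changes by $\gamma=\delta(a,b+1)-\delta(a+1,b)$, and the vertical one by $-\gamma$. If $a\ge k/2$, then $0\le\gamma\le2A$, and the vertical crease was at least $2A$. Otherwise $b\ge k/2$, so $-2A\le\gamma\le0$, and the horizontal crease was at least $2A$. Hence the new function is still a hive.
\end{proof}

\section{Forcing a Hive with Three Types}\label{sec:three}

\paragraph{High-level idea.}
We regard agents as points of the plane and bundles as affine functions. The upper envelope of the bundles will encode the hive. An odd supply of type~3 forces two special agents to receive very different bundles, and these two bundles impose the boundary values $Y$. The total supply of types~1 and~2 is the least that these boundary values allow. This makes many no-envy inequalities tight, including those that express flatness of $E$.

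\paragraph{A counting inequality.}
Fix a hive instance $(k,H,Y,E)$. For $r\in\{1,\half\}$, let $\Gamma_r$ be the set of points $(a,b)\in\Delta\cap r\Z^2$ with $a>0$, and write $\Gamma=\Gamma_{1/2}$. On $\Gamma_r$, put
\[
w_r(a,b)=1\ \text{ for } b>0,\qquad w_r(a,0)=2+(k-a)/r,
\]
and let $w_r=0$ elsewhere. A \emph{mark} is the midpoint $\mu$ of an edge of $E$. We write $\mu'=\mu+(\half,\half)$, which also lies in $\Gamma$. Define $w$ from $w_1+2w_{1/2}$ by moving one unit of weight from $\mu$ to $\mu'$ for every mark $\mu$. Then $w\ge1$ on $\Gamma$, and the total weight is $\Oh(k^2)$. Finally, put $B=B_1+2B_{1/2}$, where
\[
B_r(y)=\frac1r\sum_{a\in\{r,2r,\dots,k\}}\bigl(2y(a,k-a)-y(0,k-a)-y(0,0)\bigr).
\]

\begin{lemma}\label{lem:count}
For each $u\in\Gamma$, let $f_u$ be an affine function with gradient $(p_u,q_u)$, where $q_u\ge0$. Suppose that $y=\max_uf_u$ satisfies $y(u)=f_u(u)$ for all $u\in\Gamma$. Then
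\[
\sum_{u\in\Gamma}w(u)(p_u+q_u)\ge B(y).
\]
Equality holds if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] For both values of $r$ and all $u=(a,b)\in\Gamma_r$, we have $f_u=y$ at $(a-r,b)$. Moreover, $f_u=y$ at $(a,b-r)$ if $b>0$, and $q_u=0$ if $b=0$.
\item[(b)] For every mark $\mu$, we have $f_\mu(\mu')=y(\mu')$ and $f_{\mu'}(\mu)=y(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in\Gamma$ and any point $z$,
\begin{equation}\label{eq:step}
\langle\nabla f_u,u-z\rangle\ge y(u)-y(z),
\end{equation}
with equality if and only if $f_u(z)=y(z)$. Fix $r$. From each point of $\Gamma_r$ on the hypotenuse, draw two paths with steps of length $r$. The first goes left until it reaches the left side. The second goes down to $b=0$ and then left to the origin. A point $u\in\Gamma_r$ with $b>0$ starts one step to the left and one step down. A point with $b=0$ starts $w_r(u)$ steps to the left. Summing \eqref{eq:step} over all steps, and using $q_u\ge0$ when $b=0$, we get $\sum_uw_r(u)(p_u+q_u)\ge B_r(y)$. Equality for both values of $r$ is condition~(a).

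Adding \eqref{eq:step} for $(u,z)=(\mu,\mu')$ and $(u,z)=(\mu',\mu)$ gives $p_{\mu'}+q_{\mu'}\ge p_\mu+q_\mu$. Equality for all marks is condition~(b).
\end{proof}

\paragraph{Construction.}
An agent at \emph{position} $(a,b)$ has the valuation $(a+2,b+2,1)$. We identify a bundle $x$ with the function
\[
x(a,b)=(a+2)x_1+(b+2)x_2+x_3 .
\]
This is an affine function with integer coefficients and gradient $(x_1,x_2)$. Its \emph{cost} is $x_1+x_2$. Adding the same constant to all these functions does not affect envy.

Let $T=2H+1$, and let $Q$ be a power of two. We call a quantity \emph{small} if its absolute value is bounded by a fixed polynomial in $H$ that does not depend on $Q$. We choose $Q=H^{\Oh(1)}$ so that it exceeds each of the finitely many such bounds used below by a factor of at least $10$.

The agents are listed in the following table. The \emph{exact} position of an agent is the sum of her nominal position and her displacement.

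\begin{center}
\begin{tabular}{llll}
\toprule
Name & Number & Nominal position & Displacement\\
\midrule
grid & $2w(u)$ & $u\in\Gamma$ off the hypotenuse & $(0,0)$\\
grid & $2w(u)$ & $u\in\Gamma$ on the hypotenuse & $(0,\,Y(u)-T-\frac14)/Q$\\
wall & $2$ & $(0,b)$, for $b=0,\half,1,\dots,k$ & $(-Y(0,b)-\frac14,\,-T)/Q$\\
ballast & $30k^2$ & $(-1,k+1)$ & $(0,0)$\\
anchor & $2$ & $(0,k)$ & $(-T,\,T)/Q$\\
\bottomrule
\end{tabular}
\end{center}

There are $n=\Theta(k^2)$ agents. Let $n_0$ be the number of grid agents, and put
\[
S=(n_0+3)Q+2B(Y),\qquad \varepsilon=\frac1{16QS},\qquad e(a,b)=Q(2a+b-k)+T .
\]
The true position of an anchor is her exact position plus $(\varepsilon,-2\varepsilon)$. For every other agent, it is her exact position minus $(\varepsilon,\varepsilon^2)$. All valuations are positive. The function $e$ vanishes at both the exact and the true position of the anchors.

We create one EF instance for each choice of supplies with
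\begin{equation}\label{eq:supply}
Q\le m_2\le Q+nH,\qquad m_1=S-m_2,\qquad m_3\text{ odd},\quad 1\le m_3\le Q^2 .
\end{equation}
There are $H^{\Oh(1)}$ such instances.

At exact positions, all values lie in $\frac1{4Q}\Z$. Passing to the true position changes the difference between the values of two bundles by at most $3\varepsilon S<\frac1{4Q}$. So \emph{every strict preference at an exact position persists at the true position}.

\begin{lemma}\label{lem:ties}
A solution of any of these instances is also envy-free at the exact positions. In it, non-anchor agents at the same position receive the same bundle, and the anchors receive $\ell$ and $\ell+e$ for some bundle $\ell$.
\end{lemma}
\begin{proof}
The first claim follows from the persistence of strict preferences. Consider two agents at the same position, and let $(p,q)$ be the gradient of the difference of their bundles. This difference vanishes at their true position, and hence also at their exact position.

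For non-anchors, we get $p+\varepsilon q=0$. Since $\varepsilon|q|<1$, this forces $p=q=0$, so the bundles are equal. For the anchors, we get $p=2q$, so the difference is a multiple of $e$. It is an integer multiple because $\gcd(Q,T)=1$. It is nonzero because $m_3$ is odd and all other bundles come in equal pairs. Finally, it is $\pm e$ because $m_2<2Q$.
\end{proof}

\paragraph{Correctness.}
We prove the two directions separately.

\begin{lemma}\label{lem:sound}
If one of the EF instances has a solution, then some hive solves the hive instance.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:ties} and compare bundles at exact positions. Subtract an integer constant from all the functions so that $\ell(0,k)=0$. Let $x^u$ be the bundle of the grid agents with nominal position $u$.

\textbf{Rough shape.}
The bundle $\ell+e$ contains at least $Q$ items of type~2, so $x_2$ is small in every other bundle. Since $S/Q$ is small, the values of any bundle at the nominal and the exact position of an agent differ by a small quantity. Write $\gtrsim$ for an inequality that holds up to a small error. For $u=(a,b)\in\Gamma$ and $z=(a,k-a)$, we have
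\[
x^u(u)\gtrsim x^z(u)\gtrsim x^z(z)\gtrsim(\ell+e)(z)=Qa+T+a(\ell_1-\ell_2)\gtrsim Qa .
\]
The first and third steps use envy-freeness. The second and last use that $x^z_2$ and $\ell_2$ are small. The anchor holding $\ell$ does not envy $x^u$, so $0\gtrsim x^u(0,k)\ge x^u(0,b)$. As $a\ge\half$, we conclude that $x^u_1\gtrsim Q$.

The costs sum to $S$, and $\ell+e$ costs at least $3Q$. Hence each $x^u_1-Q$ is small, and so are the costs of $\ell$ and of the wall bundles. Write $x^u(a,b)=Qa+f_u(a,b)$, and let $y=\max_uf_u$. The functions $f_u$, $\ell$ and the wall bundles have small gradients. So a displacement changes their values by at most $\frac1{10}$. At nominal positions, their values lie in $\half\Z$, as do the values of $Y$.

\textbf{Boundary values.}
We can therefore round the no-envy inequalities to half-integers. Comparing grid agents with each other gives $f_u(u)=y(u)$ on $\Gamma$. The wall agents at $(0,b)$, whose bundle we call $x$, envy no grid agent, and the anchor holding $\ell$ does not envy them. So
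\begin{equation}\label{eq:left}
y(0,b)-Y(0,b)\le x(0,b)\le x(0,k)\le\ell(0,k)=0 .
\end{equation}

Let $\beta$ be the cost of the ballast bundle $x^*$. The exact position of the ballast is that of the anchors plus a positive multiple of $(-1,1)$. Adding the two no-envy inequalities between $x^*$ and $\ell$ gives $\ell_2-\ell_1\le x^*_2-x^*_1\le\beta$.

A grid agent at $u=(a,k-a)$ values $e$ at $Qa+Y(u)-\frac14$, and she does not envy $\ell+e$. So
\begin{equation}\label{eq:hyp}
y(u)\ge Y(u)+\ell(u)=Y(u)+a(\ell_1-\ell_2)\ge Y(u)-a\beta .
\end{equation}

By \eqref{eq:left} and \eqref{eq:hyp}, we have $B_r(y)\ge B_r(Y)-\frac kr(\frac kr+1)\beta$. Hence $B(y)\ge B(Y)-(9k^2+5k)\beta$. On the other hand, counting costs and using Lemma~\ref{lem:count},
\[
B(Y)=\frac{S-(n_0+3)Q}2\ \ge\ 15k^2\beta+\sum_uw(u)(p_u+q_u)\ \ge\ 15k^2\beta+B(y).
\]
Therefore $\beta=0$, $B(y)=B(Y)$, and conditions (a) and (b) of Lemma~\ref{lem:count} hold. It follows that $y=Y$ at all half-integer points of the left side and the hypotenuse, except possibly at $(0,k)$. There, $y\le Y$ by \eqref{eq:left}, and convexity gives $y(0,k)\ge2y(0,k-\half)-y(0,k-1)=Y(0,k)$.

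\textbf{The hive.}
Let $\hat y$ be the function that agrees with $y$ at lattice points and is affine on each triangle. It is integral at lattice points and extends $Y$. Since $y$ is convex, $\hat y\ge y\ge f_u$ on $\Delta$ for every $u$.

Each interior edge belongs to a triangle with vertices $u$, $u-(1,0)$, $u-(0,1)$. By~(a) with $r=1$, we have $\hat y=f_u$ on this triangle. As $\hat y\ge f_u$ on the other side of the edge, the crease is nonnegative. So $\hat y$ is a hive.

The same argument shows that $\hat y=y$ on all interior edges, and (a) gives this also for the edges on $b=0$. Together with the boundary values, we get $\hat y=y$ at all half-integer points of $\Delta$. Now let $\mu$ be a mark. By (a) and (b), $f_\mu=\hat y$ at the three points $\mu-(\half,0)$, $\mu-(0,\half)$ and $\mu'$. As $\hat y$ is convex and $\hat y\ge f_\mu$, the two functions agree on the triangle spanned by these points. This triangle contains $\mu$ in its interior, so the edge of $\mu$ is flat.
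\end{proof}

\begin{lemma}\label{lem:complete}
If a monotone hive $y$ solves the hive instance, then one of the EF instances has a solution.
\end{lemma}
\begin{proof}
Let $u=(a,b)\in\Gamma$. If $b>0$, let $f_u$ be the affine function that agrees with $y$ at $u$, $u-(\half,0)$ and $u-(0,\half)$. These three points lie in one triangle of the triangulation. If $b=0$, let $f_u$ agree with $y$ at the first two of these points and have $q_u=0$. Each $f_u$ has integer coefficients and gradient in $[0,H]^2$. By convexity and monotonicity, $f_u\le y$ on $\Delta$.

Condition (a) of Lemma~\ref{lem:count} holds by construction. For a mark $\mu$, the triangles that define $f_\mu$ and $f_{\mu'}$ are separated by the edge of $\mu$ and, if this edge is not a diagonal, by the diagonal named in Definition~\ref{def:hive}. These edges are flat, so $f_\mu=f_{\mu'}$ and (b) holds. Thus $\sum_uw(u)(p_u+q_u)=B(Y)$.

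Give the function $(a,b)\mapsto Qa+f_u(a,b)$ to the grid agents at $u$, give $e$ to one anchor, and give $0$ to everybody else. We check envy at the exact positions, and examine ties at the true positions.
\begin{itemize}
\item A wall agent values each grid function at most at $-\frac14$, and she values $e$ at most at $-\half$.
\item A ballast agent values $e$ and each grid function at $-Q$ plus a small quantity.
\item An anchor values each grid function at most at $-T+H+\frac1{10}<0$. She is indifferent between $0$ and $e$, also at her true position.
\item A grid agent at $u=(a,b)$ values her own function at least at $Qa+y(u)-\frac1{10}>0$. She values $e$ at $Qa+y(u)-\frac14$ if $u$ is on the hypotenuse, and at most at $Qa-Q/2+T$ otherwise.
\end{itemize}
It remains to compare $f_u$ with another $f_z$. If $f_z(u)<y(u)$, the gap is at least $\half$, and the agents at $u$ strictly prefer their own function. If $f_z(u)=y(u)$, then (a) and $f_z\le y$ imply $\nabla f_z\ge\nabla f_u$ coordinatewise. The true position of these agents is coordinatewise at most $u$, so they weakly prefer their own function.

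The costs sum to $S$, and the second coordinates sum to a number in $[Q,Q+nH]$. The third coordinate of a function is its value at $(-2,-2)$. Add to all functions the least integer that makes these values nonnegative. Their sum $m_3$ is then at most $Q$ times a small quantity, so $m_3\le Q^2$. It is odd, because $e(-2,-2)$ is odd, $n$ is even, and the non-anchor agents come in pairs. Hence the supplies satisfy~\eqref{eq:supply}.
\end{proof}

\paragraph{Summing up.}
Lemmas~\ref{lem:hive}, \ref{lem:sound} and~\ref{lem:complete} turn a formula with $N$ clauses into $N^{\Oh(1)}$ instances. The formula is satisfiable if and only if at least one of them has a solution. Each instance has $n=\Theta(N^2/\log^2N)$ and $m=N^{\Oh(1)}$, so $(nm)^{o(\sqrt n)}=2^{o(N)}$. Multiplying the valuations by $\varepsilon^{-2}$ makes them integers of size $N^{\Oh(1)}$.

\begin{theorem}\label{thm:three}
Unless ETH fails, the existence of an EF allocation with three item types cannot be decided in time $(nm)^{o(\sqrt n)}$. Unless $\mathrm P=\mathrm{NP}$, it cannot be decided in time $\poly(n,m)$. Both statements hold even if no agent is fixed, all values are positive integers, and $m$ and all values are bounded by a fixed polynomial in $n$.
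\end{theorem}

\section{Adding a Fourth Type}\label{sec:four}

\paragraph{High-level idea.}
We call the items of type~4 \emph{badges}. The agents with a badge will define one convex function of one variable, and the agents without a badge will define another. A single agent can compare any value of the first function with any value of the second. This removes the planarity of the three-type case, and a sparse graph can be encoded with linearly many agents.

\paragraph{Construction.}
Take a graph of maximum degree three with vertices $1,\dots,\nu$ and edges $1,\dots,J$, where $J\ge1$. We ask for a vertex cover of size $K\le\nu$. Order the two endpoints of each edge, and put $M=3J$ and $L=2\nu+2$. For $a\le M$, $j\le J$ and $b\le\nu+1$, define
\begin{gather*}
D_a=(\nu+1)^2+M-a,\qquad \rho_a=D_1+\dots+D_a,\qquad \pi_j=\rho_{3j-2}+\half D_{3j-2},\\
U_b=b(b+1),\qquad \sigma_b=U_b/2 .
\end{gather*}
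In particular, $\rho_0=\sigma_0=0$ and $\sigma_b-\sigma_{b-1}=b$. Let $F_0$ be the continuous function on $[0,\rho_M]$ with $F_0(\rho_M)=0$ and slope $3a$ on $[\rho_{a-1},\rho_a]$. Let $G_0$ be the continuous function on $[0,\sigma_{\nu+1}]$ with $G_0(0)=0$ and slope $Lb$ on $[\sigma_{b-1},\sigma_b]$. The supplies are
\[
m_1=\sum_{a=1}^M3a,\qquad m_2=8\Bigl(K+\sum_{b=1}^{\nu+1}Lb\Bigr),\qquad m_4=M .
\]
We create one instance for each value of $m_3$ up to a sufficiently large fixed polynomial in $\nu$.

There are $M$ \emph{holders}. Holder $a<M$ has the valuation $(\rho_a,0,1,\rho_Mm_1+m_3+1)$, and holder $M$ has the valuation $(\rho_M,0,1,1)$. A \emph{check} $(\rho,b,\gamma)$ is a pair of agents, called \emph{checkers of level $b$}, who both have the valuation
\[
\bigl(\rho,\ \sigma_b,\ 1,\ G_0(\sigma_b)-F_0(\rho)+\gamma+\tfrac34\bigr).
\]
For each edge $j$, with first endpoint $b$ and second endpoint $b'$, we create the four checks
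\[
(\rho_{3j-3},0,0),\qquad(\pi_j,0,0),\qquad(\rho_{3j-2},\,b,\,U_b-D_{3j-2}),\qquad(\rho_{3j-1},\,b',\,U_{b'}).
\]
For each $b\in[\nu+1]$, we then add copies of the check $(\rho_M,b,0)$ until level $b$ has exactly eight checkers. By the degree bound, at least one copy is added.

There are $\Oh(\nu)$ agents, and all numbers are polynomial in $\nu$. All values are nonnegative, since $G_0\ge0$, $F_0\le0$ and $-F_0(\rho_{3j-2})\ge D_{3j-2}$.

\begin{lemma}\label{lem:four-sound}
If one of these instances has a solution, then the graph has a vertex cover of size at most $K$.
\end{lemma}
\begin{proof}
\textbf{Badges.}
A holder $a<M$ values one badge above all items of the other types together. So she has at least as many badges as anyone else. As $2(M-1)>M$, each of these holders has exactly one badge. If a checker had the last badge, her utility would lie in $\frac14+\half\Z$ and that of her partner in $\half\Z$. But agents with equal valuations have equal utilities. So the last badge goes to holder $M$.

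Let $R$ be the utility of holder $M$. If holder $a$ has the bundle $x$, put $f_a(\rho)=\rho x_1+x_3+1-R$ and $p_a=x_1-3a$. Let $F=\max_af_a$, $\phi=F-F_0$ and $\phi_a=\phi(\rho_a)$. The holders do not envy each other, so $F(\rho_a)=f_a(\rho_a)$. In particular, $\phi_M=0$.

A checker of a check $(\rho,b,\gamma)$ envies no holder. So her bundle $x$ satisfies
\begin{equation}\label{eq:check}
\rho x_1+\sigma_bx_2+x_3-R\ \ge\ G_0(\sigma_b)+\phi(\rho)+\gamma .
\end{equation}
Indeed, envy-freeness gives this up to an error of $\frac14$, and both sides lie in $\half\Z$. Holder $M$ does not envy her, so $\rho x_1+x_3\le R$. For the checks of level $0$, we conclude that $\phi_{3j-3}\le0$ and $\phi(\pi_j)\le0$.

\textbf{Type 1.}
Since $f_a\le F$, we have $D_ap_a\ge\phi_a-\phi_{a-1}$ for all $a$. Note that $\rho_{3j-1}-\pi_j=\half D_{3j}$, and put
\[
\chi_j=f_{3j-1}(\pi_j)-F_0(\pi_j)=\phi_{3j-1}-\half D_{3j}\,p_{3j-1}.
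\]
Then $\chi_j\le\phi(\pi_j)\le0$ and $\phi_{3j-2}\ge\chi_j-\half D_{3j-2}\,p_{3j-1}$. Therefore
\[
p_{3j-2}+\frac{p_{3j-1}}2\ge\frac{\chi_j-\phi_{3j-3}}{D_{3j-2}},
\qquad
p_{3j}+\frac{p_{3j-1}}2\ge\frac{\phi_{3j}-\chi_j}{D_{3j}} .
\]
Add these inequalities over all $j$. The left side is $\sum_ap_a$, which is at most $0$ by the choice of $m_1$. On the right side, $\phi_M=0$. Each of the nonpositive numbers $\chi_j$ and $\phi_{3j-3}$ has a negative coefficient there, because $D_a$ is strictly decreasing.

So all these numbers vanish, and all the inequalities used are tight. In particular, the checkers have no items of type~1. Moreover, for the integer $\theta_j=p_{3j-2}=p_{3j}=-p_{3j-1}/2$, we get
\begin{equation}\label{eq:theta}
\phi_{3j-3}=0,\qquad\phi_{3j-2}=\theta_jD_{3j-2},\qquad\phi_{3j-1}=-\theta_jD_{3j},\qquad\phi_{3j}=0 .
\end{equation}

\textbf{Type 2.}
Let $G(\sigma)$ be the maximum of $\sigma x_2+x_3-R$ over the bundles of all checkers, and put $\psi_b=G(\sigma_b)-G_0(\sigma_b)$. The checkers do not envy each other, so each checker of level $b$ attains $G(\sigma_b)$. Thus \eqref{eq:check} reads $\psi_b\ge\phi(\rho)+\gamma$.

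We have $\psi_0\le0$, and the checks $(\rho_M,b,0)$ give $\psi_b\ge0$ for $b\ge1$. Let edge $j$ have the endpoints $b,b'$. By \eqref{eq:theta}, $\psi_b\ge U_b$ if $\theta_j\ge1$, and $\psi_{b'}\ge U_{b'}$ if $\theta_j\le0$. So $V=\{b\in[\nu]:\psi_b\ge U_b\}$ is a vertex cover.

Each of the eight checkers of a level $b\ge1$ has
\[
x_2\ge\frac{G(\sigma_b)-G(\sigma_{b-1})}b=Lb+\frac{\psi_b-\psi_{b-1}}b .
\]
By the choice of $m_2$,
\[
K\ \ge\ \sum_{b=1}^{\nu+1}\frac{\psi_b-\psi_{b-1}}b\ =\ -\psi_0+\frac{\psi_{\nu+1}}{\nu+1}+\sum_{b=1}^{\nu}\frac{\psi_b}{U_b}\ \ge\ |V| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four-complete}
If the graph has a vertex cover $V$ of size $K$, then one of the instances has a solution.
\end{lemma}
\begin{proof}
Put $\theta_j=1$ if the first endpoint of edge $j$ lies in $V$, and $\theta_j=0$ otherwise. Let $\phi$ be the piecewise linear function given by~\eqref{eq:theta}, and let $F=F_0+\phi$. On the three intervals of edge $j$, the slopes of $\phi$ are $\theta_j,-2\theta_j,\theta_j$. So $\phi(\pi_j)=0$, and $F$ is convex with nonnegative integer slopes that sum to $m_1$.

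Put $\psi_b=U_b$ for $b\in V$ and $\psi_b=0$ otherwise. Let $G$ be the piecewise linear function with $G(\sigma_b)=G_0(\sigma_b)+\psi_b$. Its $b$-th slope exceeds $Lb$ by an integer in $[-\nu,\nu+1]$. So $G$ is convex with positive integer slopes, and these sum to $m_2/8$.

Let $R$ be a large integer. Holder $a$ receives a badge, together with items of types 1 and 3 such that $\rho x_1+x_3+1-R=F(\rho)$ on $[\rho_{a-1},\rho_a]$. A checker of level $b\ge1$ receives items of types 2 and 3 such that $\sigma x_2+x_3-R=G(\sigma)$ on $[\sigma_{b-1},\sigma_b]$. A checker of level $0$ receives $R$ items of type~3. All these quantities are integers, and they are nonnegative for some $R$ polynomial in $\nu$. This determines $m_3$.

By convexity, there is no envy among the holders or among the checkers. Holders $a<M$ do not envy agents without a badge. Neither does holder $M$, since her utility is $R$ and each checker has $x_3\le R+G(0)=R$. Finally, a checker envies no holder if $\psi_b\ge\phi(\rho)+\gamma$. This is immediate for the checks of level $0$ and for the checks $(\rho_M,b,0)$. For the endpoints $b,b'$ of edge $j$, it reads
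\[
\psi_b\ge U_b-(1-\theta_j)D_{3j-2},\qquad\psi_{b'}\ge U_{b'}-\theta_jD_{3j}.
\]
Both inequalities hold, because $V$ is a vertex cover and every $D_a$ is at least $U_\nu$.
\end{proof}

\paragraph{Summing up.}
We multiply the valuations by $4$ to make them integral, and we give any further types zero supply. Lemmas~\ref{lem:four-sound} and~\ref{lem:four-complete} then yield the following.

\begin{theorem}\label{thm:four}
Fix $t\ge4$. Unless ETH fails, the existence of an EF allocation with $t$ item types cannot be decided in time $2^{o(n)}$. This holds even if no agent is fixed, all values are nonnegative integers, and $m$ and all values are bounded by a fixed polynomial in $n$.
\end{theorem}

On these instances, both $2^{o(n)}\poly(m)$ and the conjectured bound~\eqref{eq:conj} are $2^{o(n)}$. So ETH rules out both.

\section{Conclusion}

For three item types, the exponent of the running time can be tied to the number of extreme bundles instead of the number of agents. This gives the bound $\poly(n)\cdot m^{\Oh(\min\{\sqrt\tau,\,m^{3/10}\})}$. Under ETH, and for polynomially many items, the worst-case complexity is $2^{\Theta(\sqrt n\log n)}$ with three types, and no subexponential algorithm exists with four or more.

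\paragraph{Open problems and future directions.}
\begin{itemize}
\item \textbf{Dependence on the number of items.} Our three-type lower bound uses a large polynomial number of items. It does not show that the exponent $m^{3/10}$ is optimal. What is the right power of $m$?
\item \textbf{Four or more types.} The problem is an integer program with $tn$ variables. For fixed $t$, it therefore has a randomized $(\log n)^{\Oh(n)}\poly(\log m)$-time algorithm~\cite{RR}. Can the first factor be reduced to $2^{\Oh(n)}$, matching Theorem~\ref{thm:four}?
\end{itemize}

\end{document}
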